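\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Convergence to equilibrium in thin domains]{Convergence to equilibrium for fully nonlinear equations in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every sufficiently thin convex domain, and in the thin domains of Hale and Raugel over an interval, all bounded viscosity solutions of a uniformly parabolic fully nonlinear Neumann problem converge to equilibrium. The attractor has a strict Lyapunov function, and its flow embeds in that of a Lipschitz ODE. The equation need not be variational, convex or differentiable. For convex domains of unit diameter, the admissible thickness depends only on the dimension and on the ellipticity and Lipschitz constants.
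\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hale and Raugel \cite{HR1} studied reaction-diffusion equations with Neumann conditions in
\[
\Om_\ep=\{(x,y)\,:\,x\in\omega,\ 0<y<\ep g(x)\}
\]
in order to show that a thin domain has the dynamics of its base. The conclusion is strongest when $\omega$ is an interval. In one space dimension, every bounded solution of a smooth autonomous parabolic equation converges to a single equilibrium, by the theorems of Zelenyak \cite{Ze} and Matano \cite{Ma}. Hale and Raugel \cite{HR2} proved that reaction-diffusion equations keep this property in $\Om_\ep$ for small $\ep$. In a general planar domain it fails even for gradient flows \cite{PoR}, and equations which depend on $Du$ can have periodic or chaotic solutions \cite{Po}.

Birindelli, Briani and Ishii \cite{BBI1,BBI2,BBI3} brought fully nonlinear equations into this subject. Using test functions, they identified the limit of stationary problems which are strictly monotone in $u$. When monotonicity is dropped there may be many equilibria, and the question of Hale and Raugel comes back: does
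\beq
\end{document}
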